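\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cW{\mathcal{W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\diam{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{On the cardinalities of level sets of the coding map in bases below the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<q<2$, the level sets of the map $\omega\mapsto\sum\omega_iq^{-i}$ on $\{0,1\}^\NN$ are the sets of expansions in base $q$. We show that for all $q$ below the golden ratio, outside a set of Hausdorff dimension zero, the expansions of \emph{every} interior point have $(2/q)^{n+o(n)}$ prefixes of length $n$. The Bernoulli convolution therefore has local dimension one at every interior point of its support. For all but countably many $q$ in the same range, every interior point has a universal expansion. The golden ratio is the exact threshold for both statements. As an application, we give bases beyond $\sqrt2$, among them $3/2$, for which the gaps between the numbers $\sum a_iq^i$, $a_i\in\{0,1\}$, tend to zero. The proofs rest on a set equation for the level sets and on the linear relations between cardinalities that it implies.
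\end{abstract}

\section{Introduction}

Fix $1<q<2$, put $R=1/(q-1)$, and define the coding map
\[
\pi(\omega)=\sum_{i=1}^\infty\omega_iq^{-i},\qquad \omega\in\{0,1\}^\NN .
\]
Its range is $I=[0,R]$, and its level set $L(x):=\pi^{-1}(x)$ consists of the expansions of $x$ in base $q$. The image under $\pi$ of the fair coin-tossing measure is the Bernoulli convolution $\nu$. We measure the size of $L(x)$ by the number $N_n(x)$ of distinct prefixes of length $n$ of its elements.

Erd\H{o}s, Jo\'o and Komornik \cite{EJK} showed that if $q$ is less than the golden ratio $G=(1+\sqrt5)/2$, then $L(x)$ is uncountable for every $x\in(0,R)$. The average of $N_n$ over $I$ is $(2/q)^n$, and the growth of $N_n(x)$ for almost every $x$ is closely tied to the absolute continuity of $\nu$ (Kempton \cite{Kempton}). Less is known about individual points. Feng and Sidorov \cite{FS} proved that for $q<G$, $N_n(x)$ grows exponentially at every interior point. Further estimates of the rate, or of the upper local dimension of $\nu$, were given by Jordan, Shmerkin and Solomyak \cite{JSS}, Baker \cite{Baker}, and Hare and Hare \cite{HH}. For typical $q$, a theorem of Shmerkin \cite{Sh19} gives $N_n(x)\leq(2/q)^{n+o(n)}$ for all $x$. To our knowledge the matching lower bound, and with it the set of local dimensions of a typical $\nu$, has remained unknown for $\sqrt2<q<G$.

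Two older questions concern the contents of the level sets. Let $0=x_0<x_1<\cdots$ list the finite sums $\sum_{i\geq0}a_iq^i$ with $a_i\in\{0,1\}$. The paper \cite{EJK} asks for which $q$ the gaps $x_{k+1}-x_k$ tend to zero. They do not if $q\geq G$ or if $q$ is a Pisot number. Positive answers were obtained for $q$ near $1$ by Erd\H{o}s and Komornik \cite{EK}, for non-Pisot $q\leq 2^{1/3}$ by Akiyama and Komornik \cite{AK}, and for $q<\sqrt2$ with $q^2$ not Pisot by Feng \cite{Feng}. The second question is whether every interior point has a \emph{universal} expansion, one that contains every finite word. This is so whenever the gaps tend to zero \cite{EK}, and in any base it holds for almost every point (Sidorov \cite{Sidorov}). We know of no base in $(\sqrt2,G)$ for which either question had been answered positively.

The barrier at $\sqrt2$ has the same origin in all three problems. Below it, the even and the odd digits each fill an interval, so one half of the digits can correct the other. Here we work with the level sets directly. The terminology is borrowed from Allaart \cite{Allaart}, who derived set equations for the level sets of the Takagi function from its self-similarity, and obtained his results from the resulting linear relations between cardinalities.

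Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:equations} contains the set equation, which is well known in this setting, and two consequences. One of these applies Shmerkin's theorem to an auxiliary measure built from blocks of digits, a device due to Jordan and Rapaport \cite{JR}.

Section \ref{sec:size} settles the growth problem for typical bases. For all $q<G$ outside a set of Hausdorff dimension zero, $N_n(x)=(2/q)^{n+o(n)}$ at every interior point. This determines all local dimensions of $\nu$ and the Hausdorff dimension of every level set. Section \ref{sec:universal} shows that every interior point has a universal expansion whenever $q<G$ is not a root of a polynomial with coefficients $0,\pm1$.

In Section \ref{sec:gaps} we prove that the gaps tend to zero for all but countably many $q$ between $\sqrt2$ and $1.5213\ldots$, including all rational and all transcendental ones. This last result is partial, since the gap problem stays open from there up to $G$. The arguments of Sections \ref{sec:universal} and \ref{sec:gaps} are elementary. Both add up many small differences of comparable size, an idea used for the gap problem in \cite{EK,AK}.

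\section{Preliminaries}\label{sec:prelim}

We write $|A|$ for the cardinality of a finite set $A$, and $B(x,r)=[x-r,x+r]$. For a word $w=w_1\dots w_n$ of integers, put
\begin{equation}\label{eq:remainder}
T_wx:=q^n\Big(x-\sum_{i=1}^nw_iq^{-i}\Big).
\end{equation}
We call this the \emph{remainder} of $x$ after $w$. Thus $T_ix=qx-i$ for a single digit, and $T_{vw}=T_w\circ T_v$. The reflection $x\mapsto R-x$ preserves $\nu$ and interchanges $T_0$ and $T_1$.

If $\pi(\omega)<q^{-k}$ then $\omega$ begins with $k$ zeros, and if $\omega$ begins with $k$ zeros then $\pi(\omega)\leq Rq^{-k}$. Hence
\begin{equation}\label{eq:endpoint}
\nu([0,s])\asymp s^{\log2/\log q}\qquad(0<s\leq R).
\end{equation}

Let $\cA_h$ be the countable set of roots of nonzero polynomials whose coefficients are integers of absolute value at most $h$. Put
\[
\Delta_n:=\min\Big\{\Big|\sum_{i=1}^nc_iq^{-i}\Big|: c\in\{-1,0,1\}^n,\ c\neq0\Big\}.
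\]

\begin{definition}
{\rm The base $q$ is \emph{exponentially separated} if there is $\rho>0$ such that $\Delta_n\geq\rho^n$ for infinitely many $n$. It is \emph{regular} if, in addition, $\nu$ is absolutely continuous.}
\end{definition}

The following facts are used only for the results of Section \ref{sec:size}.

\begin{theorem}\label{thm:known}
(i) {\rm(Hochman \cite{Hochman}, Shmerkin \cite{Sh14})} The bases in $(1,2)$ that are not regular form a set of Hausdorff dimension zero.

(ii) {\rm(Mauldin and Simon \cite{MS})} If $\nu$ is absolutely continuous, its density is positive almost everywhere on $I$.

(iii) {\rm(Shmerkin \cite{Sh19})} Let $q$ be exponentially separated, and let $p$ be a probability vector on $\{0,1\}^m$ with $p(w)\leq q^{-m}$ for all $w$. Let $\nu_p$ be the law of $\pi(w^1w^2\cdots)$, where the blocks $w^j$ are independent with law $p$. Then for each $s<1$ there is a constant $A$ such that
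\[
\nu_p(B(x,r))\leq Ar^s\qquad\mbox{for all $x\in\RR$ and $r>0$}.
\]
\end{theorem}

To see how (iii) follows from \cite{Sh19}, note that $\nu_p$ is a homogeneous self-similar measure with ratio $q^{-m}$. It has exponential separation because $\Delta_n$ is nonincreasing. By \cite[Theorem 6.2]{Sh19}, its $L^t$ dimension for $t>1$ is
\[
\min\Big\{1,\ \frac{\log\sum_wp(w)^t}{(t-1)\log q^{-m}}\Big\},
\]
and this equals $1$ under our hypothesis on $p$. Now apply \cite[Lemma 1.7]{Sh19} with $t$ large.

\section{The set equation}\label{sec:equations}

Let $W_n(x)$ be the set of prefixes of length $n$ of the elements of $L(x)$, so that $N_n(x)=|W_n(x)|$.

\begin{lemma}[The set equation]\label{lem:set}
For every real $x$ and every $n$,
\begin{equation}\label{eq:set}
L(x)=\bigcup_{w\in\{0,1\}^n}w\,L(T_wx),
\end{equation}
where the union is disjoint. Consequently $W_n(x)=\{w\in\{0,1\}^n:T_wx\in I\}$, and
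\begin{equation}\label{eq:linear}
N_{n+k}(x)=\sum_{w\in W_n(x)}N_k(T_wx).
\end{equation}
Moreover, for Borel sets $E$,
\begin{equation}\label{eq:nu}
\nu(E)=2^{-n}\sum_{w\in\{0,1\}^n}\nu(T_wE),\qquad 2^{-n}N_n(x)\leq\nu(B(x,Rq^{-n})).
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi(w\omega)=x$ if and only if $\pi(\omega)=T_wx$. This gives \eqref{eq:set} and the first half of \eqref{eq:nu}. Since $L(y)$ is nonempty exactly when $y\in I$, the description of $W_n(x)$ and \eqref{eq:linear} follow. If $w\in W_n(x)$, then $\pi$ maps the cylinder of $w$ into $B(x,Rq^{-n})$, which gives the second half of \eqref{eq:nu}.
\end{proof}

The condition $q<G$ is equivalent to $R>q$. When it holds, we call $a>0$ \emph{admissible} if $R-a\geq q(1+a)$, and we put $C_a:=[a,R-a]$. All sufficiently small $a$ are admissible. The next lemma is the branching argument of \cite{EJK} and \cite{FS}.

\begin{lemma}\label{lem:core}
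Let $q<G$ and let $a$ be admissible. Say that a digit $i\in\{0,1\}$ is \emph{available} at $y\in C_a$ if $T_iy\in C_a$.

(i) At every point of $C_a$ some digit is available.

(ii) There is $n_0$ such that, along any orbit in $C_a$, both digits are available at least once in every $n_0$ consecutive steps.

(iii) The number of $w\in\{0,1\}^n$ with $T_wy\in C_a$ tends to infinity with $n$, uniformly for $y$ in compact subsets of $(0,R)$.
\end{lemma}

\begin{proof}
For $y\in C_a$, the digit $0$ is available if and only if $y\leq(R-a)/q$, and the digit $1$ if and only if $y\geq(1+a)/q$. This proves (i).

If $y<(1+a)/q$, then $T_0y=qy<1+a\leq(R-a)/q$. So an orbit that starts to the left of $[(1+a)/q,(R-a)/q]$ cannot jump over this interval. It enters the interval within a bounded number of steps, because $y\geq a$. The other side is symmetric, and (ii) follows.

Finally, $T_0$ or $T_1$ brings the points of a compact subset of $(0,R)$ into $C_a$ in boundedly many steps. So (iii) follows from (i) and (ii).
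\end{proof}

Our second consequence bounds a weighted version of the sum \eqref{eq:linear}. What matters is that the base $2H$ of the exponential does not depend on the block length $m$.

\begin{lemma}\label{lem:weighted}
Let $q$ be exponentially separated. Let $H\geq1$, and let $h:\{0,1\}^m\to[0,1]$ satisfy $\sum_wh(w)\leq Hq^m$. Then there is a constant $A$ such that, for all $x$ and $n$,
\[
\sum_{w^1\cdots w^n\in W_{mn}(x)}h(w^1)\cdots h(w^n)\leq A(2H)^n,
\]
where each $w^j$ is a block of length $m$.
\end{lemma}

\begin{proof}
Put $Z=\sum_wh(w)$. Since $2^m>q^m$, we may increase $h$ if necessary and assume $q^m\leq Z\leq Hq^m$. Then $p=h/Z$ satisfies the hypothesis of Theorem \ref{thm:known}(iii). The sum in question is at most
\[
Z^n\nu_p(B(x,Rq^{-mn}))\leq A\,(Hq^{m(1-s)})^n .
\]
Choose $s<1$ with $q^{m(1-s)}\leq2$.
\end{proof}

\section{The size of every level set}\label{sec:size}

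\begin{theorem}\label{thm:growth}
Let $q<G$ be regular. Then
\[
\lim_{n\to\infty}\frac1n\log N_n(x)=\log\frac2q\qquad\mbox{for every $x\in(0,R)$},
\]
uniformly on compact subsets of $(0,R)$. In particular, this holds for all $q\in(1,G)$ outside a set of Hausdorff dimension zero.
\end{theorem}

Give $\{0,1\}^\NN$ the usual metric, in which a cylinder of length $n$ has diameter $2^{-n}$.

\begin{corollary}\label{cor:dimension}
Let $q<G$ be regular, and let $0<x<R$. Then
\[
\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=1
\qquad\mbox{and}\qquad
\dim_HL(x)=\frac{\log(2/q)}{\log2}.
\]
The only other local dimension of $\nu$ on its support is $\log2/\log q$, taken at $0$ and $R$.
\end{corollary}

\begin{example}\label{ex:sharp}
{\rm Theorem \ref{thm:growth} fails for every $q\geq G$. Let $x=1/(q^2-1)$. If $q>G$, then $(01)^\infty$ is the only expansion of $x$. If $q=G$, one further branch leaves this expansion at each step and lands on an endpoint of $I$, so $N_n(x)=n+1$.

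For an explicit regular base in $(\sqrt2,G)$, take the real root of $q^3=q+2$. It is an algebraic integer of norm $2$ with all conjugates outside the unit disc, so it is regular by the work of Garsia \cite{Garsia}.}
\end{example}

We first need a lower bound at almost every point. Put
\[
K_m(y):=|\{w\in\{0,1\}^m:T_wy\in[2a,R-2a]\}|.
\]

\begin{lemma}\label{lem:typical}
If $\nu$ is absolutely continuous and $a$ is sufficiently small, then for almost every $y\in I$,
\[
\liminf_{m\to\infty}\,(q/2)^mK_m(y)>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nu},
\[
\nu(B(y,aq^{-m}))=2^{-m}\sum_w\nu(B(T_wy,a)).
\]
The terms counted by $K_m(y)$ are at most $1$. Every other term is at most $\nu([0,3a])$, and it vanishes unless $T_wy\in[-a,R+a]$. In that case $\pi$ maps the cylinder of $w$ into $B(y,(R+a)q^{-m})$, so there are at most $2^m\nu(B(y,(R+a)q^{-m}))$ such words. Therefore
\[
2^{-m}K_m(y)\geq\nu(B(y,aq^{-m}))-\nu([0,3a])\,\nu(B(y,(R+a)q^{-m})).
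\]
Let $f$ be the density of $\nu$. At a Lebesgue point $y$, the right side multiplied by $q^m$ tends to
\[
2f(y)\big(a-(R+a)\nu([0,3a])\big).
\]
The bracket is positive for small $a$ by \eqref{eq:endpoint}, and $f>0$ almost everywhere by Theorem \ref{thm:known}(ii).
\end{proof}

To pass from almost every point to every point, we let the remainder perform a random walk through the tree of expansions. Lemma \ref{lem:weighted} will show that, wherever it starts, the walk seldom visits the small set where $K_m$ is too low.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The upper bound follows from \eqref{eq:nu} and Theorem \ref{thm:known}(iii) with $m=1$ and $p=(\frac12,\frac12)$.

For the lower bound, take $a$ so small that $2a$ is admissible, Lemma \ref{lem:typical} applies, and $C:=C_a$ contains the given compact set. Fix $0<\beta<1$, and put
\[
H:=2R/a,\qquad \Lambda:=(4H)^{1/\beta}.
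\]
For a large integer $m$, partition $C$ into $\lceil(R-2a)q^m/a\rceil$ intervals of equal length, called \emph{cells}. Let $\cQ$ be the set of cells. Then $|\cQ|\leq Rq^m/a$, and each cell has length at most $aq^{-m}$. For $Q\in\cQ$ put
\[
\cW(Q):=\{w\in\{0,1\}^m:T_wQ\subset C\}.
\]
Since $T_wQ$ has length at most $a$, we have $|\cW(Q)|\geq K_m(y)$ for every $y\in Q$.

Call $Q$ \emph{poor} if $|\cW(Q)|<(2/q)^{(1-\beta)m}$. By Lemma \ref{lem:typical}, the proportion of poor cells tends to zero as $m\to\infty$. By Lemma \ref{lem:core}(iii), applied with $2a$, the minimum of $|\cW(Q)|$ over all cells tends to infinity. So we can fix $m$ such that
\begin{equation}\label{eq:choice}
\min_{Q\in\cQ}|\cW(Q)|\geq\Lambda
\qquad\mbox{and}\qquad
|\{Q\in\cQ:Q\mbox{ is poor}\}|\leq|\cQ|/\Lambda .
\end{equation}

Put $\lambda(Q)=\Lambda$ if $Q$ is poor and $\lambda(Q)=1$ otherwise. Define
\[
h(w):=\max\Big\{\frac{\lambda(Q)}{|\cW(Q)|}:Q\in\cQ,\ w\in\cW(Q)\Big\},
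\]
with $\max\emptyset=0$. The first half of \eqref{eq:choice} gives $h\leq1$. The second gives
\[
\sum_wh(w)\leq\sum_{Q\in\cQ}\lambda(Q)\leq2|\cQ|\leq Hq^m .
\]
Thus Lemma \ref{lem:weighted} applies to $h$.

Now start from any $y_0\in C$. Given $y_{j-1}\in C$, let $Q_j$ be its cell, choose $w^j$ uniformly at random from $\cW(Q_j)$, and put $y_j=T_{w^j}y_{j-1}\in C$. An outcome $w^1\cdots w^n$ lies in $W_{mn}(y_0)$ and has probability $\prod_{j\leq n}|\cW(Q_j)|^{-1}$. Let $k$ be the number of poor cells among $Q_1,\dots,Q_n$. Then
\[
\mathbb E\,\Lambda^k=\sum_{\text{outcomes}}\ \prod_{j=1}^n\frac{\lambda(Q_j)}{|\cW(Q_j)|}
\leq\sum_{W_{mn}(y_0)}\ \prod_{j=1}^nh(w^j)\leq A(2H)^n .
\]
Since $\Lambda^{\beta n}=(4H)^n$, it follows that $\mathbb P(k\geq\beta n)\leq A2^{-n}$. This is at most $\frac12$ for all large $n$, uniformly in $y_0$.

An outcome with $k<\beta n$ has probability at most $(2/q)^{-(1-\beta)^2mn}$. Hence, for all large $n$ and all $y_0\in C$,
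\begin{equation}\label{eq:lower}
|\{w\in\{0,1\}^{mn}:T_wy_0\in C\}|\geq\tfrac12\,(2/q)^{(1-\beta)^2mn}.
\end{equation}
As $N_n(y_0)$ is nondecreasing in $n$ and $\beta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
The lower local dimension at $x$ is at least $1$ by Theorem \ref{thm:known}(iii). The upper one is at most $1$ by \eqref{eq:nu} and Theorem \ref{thm:growth}. The endpoints are covered by \eqref{eq:endpoint}.

Covering $L(x)$ by $N_n(x)$ cylinders gives the upper bound for its dimension. For the lower bound, take $C\ni x$, fix $n$ as in \eqref{eq:lower}, and let $K$ be the least integer not less than the right side of \eqref{eq:lower}. For each $y\in C$ select $K$ words of length $mn$ that lead from $y$ back into $C$. Starting at $x$ and choosing uniformly among the selected words at each stage, we obtain a probability measure on $L(x)$. It gives mass at most $K^{-j}$ to each cylinder of length $jmn$. So $\dim_HL(x)\geq\log K/(mn\log2)$. Let $n\to\infty$ and then $\beta\to0$.
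\end{proof}

\section{Universal expansions}\label{sec:universal}

\begin{theorem}\label{thm:universal}
Let $q<G$ and $q\notin\cA_1$. Then for every $x\in(0,R)$, each open subinterval of $I$ contains a remainder $T_wx$ with $w$ a binary word, and $x$ has a universal expansion.
\end{theorem}

The point in Example \ref{ex:sharp} has no universal expansion, so the bound $G$ is again sharp. Some bases in $\cA_1$ must also be excluded. If $q$ is a Pisot number, then a point of $\mathbb Q(q)$ has only finitely many remainders in $I$, whereas the remainders along a universal expansion are dense.

The proof finds many disjoint places where an expansion can be altered, all with nearly the same small effect on a later remainder. Define the \emph{scale} of a real $z\neq0$ to be the integer $\sigma(z)$ with
\[
q^{-\sigma(z)-1}<|z|\leq q^{-\sigma(z)}.
\]

\begin{lemma}\label{lem:scales}
For a finite set $A\subset\RR$ and $z\in A$, let
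\[
S_A(z):=\{\sigma(z-z'):z'\in A,\ z'\neq z\}.
\]
Then $\sum_{z\in A}5^{-|S_A(z)|}\leq1$. In particular, at most $5^k$ points of $A$ have $|S_A(z)|\leq k$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the cases $|A|\leq1$ being trivial. Cut the convex hull of $A$ into five intervals of equal length. This splits $A$ into proper subsets $A_1,\dots,A_5$.

If $z\in A_i$, then the point of $A$ farthest from $z$ is at distance at least $\frac12\diam A$. This is more than $q$ times any distance within $A_i$. Hence $|S_A(z)|\geq|S_{A_i}(z)|+1$. By induction, each $A_i$ contributes at most $\frac15$ to the sum.
\end{proof}

The next proposition allows signed digits, since it will be used again in Section \ref{sec:gaps}.

\begin{proposition}\label{prop:chain}
Let $x\in\RR$, and let $c_1,c_2,\dots$ be a random sequence of digits from a set $\cD\subset\{-1,0,1\}$. Call a word \emph{possible} if it is an initial segment of this sequence with positive probability. Assume that:
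\begin{itemize}
\item[(a)] distinct words over $\cD$ of the same length give distinct remainders of $x$;
\item[(b)] the remainders of $x$ after possible words form a bounded set;
\item[(c)] for some $n_0$, given any possible initial segment, every continuation of length $m$ has conditional probability at most $2^{-\lfloor m/n_0\rfloor}$.
\end{itemize}
Then for all $\eps,\ell>0$ there are words $v_0,\dots,v_k$ over $\cD$, of a common length, such that:
\begin{itemize}
\item[(i)] $v_0$ is possible;
\item[(ii)] the sequence $T_{v_0}x,\dots,T_{v_k}x$ is monotone, its steps are at most $\eps$, and its ends differ by at least $\ell$;
\item[(iii)] all $v_i$ end in the same two digits, and any three consecutive digits of a $v_i$ occur consecutively in some possible word.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{window} is a set of positions $(t-m,t]$ with $t\geq m\geq2$. Let $v=c_1\dots c_t$. An \emph{alternative} for this window is a possible word $v'\neq v$ of length $t$ that agrees with $v$ in positions $1,\dots,t-m$, $t-1$ and $t$. Let $E(t,m)$ be the random set of scales $\sigma(T_{v'}x-T_vx)$, where $v'$ runs over the alternatives.

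\bigskip
\noindent{\bf Claim.} Put $\gamma=1/(3n_0)$. For each $d$ and all sufficiently large $m$,
\[
\mathbb E\,\big|E(t,m)\cap[d,\infty)\big|\geq\gamma m/2\qquad\mbox{for all $t\geq m$}.
\]

To see this, condition on $c_1,\dots,c_{t-m}$, and sort the possible continuations into at most nine classes by their last two digits. By (a) and Lemma \ref{lem:scales}, at most $9\cdot5^{\gamma m}$ continuations have $|E(t,m)|\leq\gamma m$. By (c), their total probability is at most $9\cdot5^{\gamma m}2^{-\lfloor m/n_0\rfloor}$, which tends to zero because $5^{1/3}<2$. By (b), the elements of $E(t,m)$ are bounded below by a constant, so only boundedly many are less than $d$. This proves the Claim.

\bigskip
For fixed $m$, the differences $T_{v'}x-T_vx$ lie in a finite set of nonzero numbers that does not depend on $t$. So the elements of $E(t,m)$ are at most some integer $e(m)$.

Choose an integer $d_1\geq0$ with $q^{-d_1}\leq\eps$, and an integer $J$ with $(\gamma J/8)\,q^{-d_1-1}\geq\ell$. For $j=1,\dots,J$, choose $m_j$ so that the Claim holds with $d=d_j$, and put
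\[
e_j=e(m_j),\qquad d_{j+1}=e_j+m_j .
\]
The windows of \emph{level} $j$ are the windows $(t-m_j,t]$ with $t$ a multiple of $m_j$. Such a window \emph{marks} the integer $s$ if $s-t\in E(t,m_j)\cap[d_j,\infty)$. In that case it is contained in $(s-d_{j+1},s-d_j]$. Hence the windows that mark a given $s$ are pairwise disjoint, whatever their levels.

For large $N$ there are at least $N/(2m_j)$ windows of level $j$ with $t+e_j\leq N$. By the Claim, the expected total number of marks placed in $[1,N]$ by all levels is at least $J\gamma N/4$. So there are a possible word $c_1\dots c_N$ and an $s\leq N$ that is marked by at least $\gamma J/4$ windows.

Put $n=s-d_1$ and $v_0=c_1\dots c_n$. Each window $(t-m_j,t]$ that marks $s$ has $t\leq n$, and has an alternative whose difference has scale $s-t$. Replace the digits of $v_0$ in this window by those of the alternative. By \eqref{eq:remainder}, this changes $T_{v_0}x$ by $q^{n-t}$ times that difference. The change therefore has absolute value in $(q^{-d_1-1},q^{-d_1}]$.

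The windows are disjoint, so these changes add. At least half of them have the same sign. Making those replacements one after another produces words $v_1,\dots,v_k$ that satisfy (ii).

The last two digits of a window are never changed. So the last two digits of $v_0$ are not changed either, and changed positions in different windows are at least three apart. Any three consecutive digits of $v_i$ thus occur in $v_0$ or in a single alternative. This proves (iii).
\end{proof}

A chain of remainders that runs off one end of $I$ soon spreads over all of $I$.

\begin{lemma}\label{lem:spread}
Let $a$ be admissible and $j=\lceil\log_q(R/a)\rceil$. Suppose that some binary words of length $n$ give a monotone sequence of remainders of $x$ which starts in $C_a$, has steps at most $\eps$, and has ends that differ by at least $R$. Then every closed subinterval of $I$ of length $q^j\eps$ contains a remainder $T_wx$ with $w\in\{0,1\}^{n+j}$.
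\end{lemma}

\begin{proof}
The sequence crosses all of $[0,a]$ or all of $[R-a,R]$. In the first case append $j$ zeros to each word, and in the second append $j$ ones. The corresponding map expands by $q^j$ and takes the interval that was crossed onto an interval containing $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Choose an admissible $a$ with $x\in C_a$. Generate digits by choosing uniformly among the available ones at each step. Condition (a) of Proposition \ref{prop:chain} holds because $q\notin\cA_1$. Condition (b) holds because the orbit stays in $C_a$, and (c) follows from Lemma \ref{lem:core}(ii). Apply the proposition with $\ell=R$ and $\eps$ arbitrarily small, and then Lemma \ref{lem:spread}. This proves the first assertion.

For any binary word $u$, the set $T_u^{-1}((0,R))$ is an open subinterval of $I$. So from any interior point we can write down some word, follow it by $u$, and arrive at another interior point. Doing this for all words $u$ in turn gives a sequence whose remainders stay in $I$. It is a universal expansion of $x$.
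\end{proof}

\section{Gaps beyond $\sqrt2$}\label{sec:gaps}

Let $q_*=1.5213\ldots$ be the real root of $q^3=q+2$.

\begin{theorem}\label{thm:gaps}
If $\sqrt2\leq q<q_*$ and $q\notin\cA_2$, then $x_{k+1}-x_k\to0$.
\end{theorem}

A positive rational number in $\cA_2$ has numerator at most $2$ in lowest terms. So the theorem covers every rational and every transcendental $q$ in its range.

The gap problem asks for dense remainders at \emph{every} large time, while Proposition \ref{prop:chain} gives no control over the time. To gain this control, we use alterations that prescribe only a few of the digits. Call a word over $\{-1,0,1\}$ \emph{sparse} if any two of its nonzero digits are at least three positions apart.

Throughout this section $q$ is as in Theorem \ref{thm:gaps}, and
\[
M:=\sum_{i=0}^\infty q^{-1-3i}=\frac{q^2}{q^3-1}.
\]

\begin{lemma}\label{lem:small}
The numbers $T_c(q-1)$, for sparse words $c$, are nonzero and come arbitrarily close to zero.
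\end{lemma}

\begin{proof}
They are nonzero because $q\notin\cA_1$. Suppose that all of them have absolute value at least $b>0$.

We build sparse words from the three blocks $0$, $100$ and $(-1)00$. These act on remainders by
\[
y\mapsto qy,\qquad y\mapsto q^3y-q^2,\qquad y\mapsto q^3y+q^2 .
\]
The second map fixes $M$. Choose $M'<M$ so close to $M$ that
\begin{equation}\label{eq:margin}
q-1<M',\qquad (1+q)M'\geq q^2,\qquad (1+q^3)M'\geq q^3 .
\end{equation}
This is possible because all three inequalities are strict at $M'=M$. There the first is clear in our range, the second says $q^3<q+2$, and the third says $(q^2+1)(q^2-q-1)<0$.

Put $D=[-M',M']$ and $\theta=(q^2-M')/q^3$. Then $\theta>0$, and $q\theta\leq M'/q$ by \eqref{eq:margin}. Start at $q-1\in D$, and at each stage choose uniformly among the blocks that keep the remainder in $D$. For $y>0$ there are three cases, and $y<0$ is symmetric.
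\begin{itemize}
\item If $y<\theta$, only the block $0$ is allowed, and $qy<M'/q$.
\item If $\theta\leq y\leq M'/q$, both $0$ and $100$ are allowed.
\item If $M'/q<y\leq M'$, only $100$ is allowed. It multiplies $M-y$ by $q^3$. By the last inequality in \eqref{eq:margin}, the image is at least $-M'/q$.
\end{itemize}
Since $|y|\geq b$ and $M-|y|\geq M-M'$ throughout, the second case occurs with bounded gaps. So the resulting digits satisfy condition (c) of Proposition \ref{prop:chain} with $x=q-1$. Condition (b) is clear, and (a) holds because $q\notin\cA_2$.

Apply the proposition with $\ell=2M$. By (iii), the words $v_i$ are sparse and end in the same two digits. Append the same number of zeros, at most two, to all of them, so that $v_0$ ends with a complete block. The remainders now form a monotone sequence that starts in $D$, has steps at most $q^2\eps$, and crosses $[M',M]$ or $[-M,-M']$. By symmetry, assume the former.

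Append $j$ blocks $100$, where $q^{3j}(M-M')\geq M$. The words remain sparse, and $[M',M]$ is mapped onto an interval containing $[0,M]$. So some sparse word has its remainder in $[0,q^{3j+2}\eps]$. Since $j$ does not depend on $\eps$, this is a contradiction for small $\eps$.
\end{proof}

Note that $R-M=(q+1)/(q^3-1)$. This exceeds $1$ because $q<q_*$, and it exceeds $M$ because $q<G$.

\begin{lemma}\label{lem:prescribe}
Let $S\subset\NN$ have its elements at least three apart, and let digits $u_i\in\{0,1\}$ be given for $i\in S$. Then every $y\in[M,R-M]$ has an expansion with these digits in the positions of $S$.
\end{lemma}

\begin{proof}
For each $i\geq0$ we have $\sum_{j\in S,\,j>i}q^{-j}\leq Mq^{-i}$. Hence
\[
\sum_{j\notin S,\ j>i}q^{-j}\geq(R-M)q^{-i}\geq q^{-i}.
\]
So each term of the series $\sum_{j\notin S}q^{-j}$ is at most the sum of the later terms. By the greedy algorithm, its subsums fill the interval from $0$ to its total, which contains $[0,R-M]$. This interval contains $y-\sum_{i\in S}u_iq^{-i}$.
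\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Fix an admissible $a\leq q^{-6}$ and put $C=C_a$. By Theorem \ref{thm:universal}, each $y\in C$ has a binary word $w$ with $T_{w10}\,y\in(M,R-M)$. This is an open condition on $y$. By compactness, $w$ can be chosen of length at most some $n_1$, which depends only on $q$ and $a$.

\bigskip
\noindent{\bf Claim.} Let $c$ be a sparse word of length $m$. For each $y\in C$ there is a binary word, of length between $m+2$ and $m+2+n_1$, that leads from $y$ back into $C$. It can be replaced by another binary word of the same length whose remainder differs from it by exactly $T_c(q-1)$.

\bigskip
Take $w$ as above, and apply Lemma \ref{lem:prescribe} to $T_{w10}\,y$. Prescribe the digit $0$ where $c_i=1$, the digit $1$ where $c_i=-1$, the digit $1$ in position $m+3$, and the digit $0$ in position $m+6$. Let $u$ consist of the first $m$ digits of the resulting expansion. The last two prescriptions give
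\[
T_{w10u}\,y\in[q^{-3},R-q^{-6}]\subset C .
\]
The word $u'$ with $u_i'=u_i+c_i$ is binary, and \eqref{eq:remainder} gives
\[
T_{w01u'}\,y-T_{w10u}\,y=q^m\Big(q-1-\sum_{i=1}^mc_iq^{-i}\Big)=T_c(q-1).
\]
This proves the Claim.

Now let $\eps>0$ be small, and choose $k$ with $\frac12k\eps q^{-n_1-1}\geq R$. By Lemma \ref{lem:small} we can choose sparse words $c^1,\dots,c^k$ one after another, with lengths $m_j$ and remainders $\delta_j=T_{c^j}(q-1)$, so that the integers $e_j=\lfloor\log_q(\eps/|\delta_j|)\rfloor$ satisfy
\[
e_1\geq n_1,\qquad e_{j+1}\geq e_j+m_j+2+n_1 .
\]

Let $x\in C$ and $n\geq e_k+m_k+2$. We construct a word of length $n$. For $j=k,k-1,\dots,1$, after $n-e_j-m_j-2$ digits have been written, insert the word that the Claim provides for $c^j$. At all other times keep the remainder in $C$, using Lemma \ref{lem:core}(i). The $j$th inserted word ends at a time
\[
t_j\in[n-e_j,\ n-e_j+n_1].
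\]
So the inserted words do not overlap, and all of them end by time $n$.

Replacing the $j$th inserted word changes the final remainder by $q^{n-t_j}\delta_j$, whose absolute value lies in $(\eps q^{-n_1-1},\eps]$. These changes add, and at least half of them have the same sign. Thus the hypothesis of Lemma \ref{lem:spread} holds for every $x\in C$ and every $n\geq e_k+m_k+2$.

Put $i=\lceil\log_q(R/a)\rceil$. It follows that for all large $n$ and all $x\in C$, some $w\in\{0,1\}^n$ has $T_wx\in[0,q^i\eps]$. Every large number $z$ can be written as $q^nx$ with $x\in[a,qa)\subset C$ and $n$ large. Since
\[
T_wx=z-\sum_{r=1}^nw_rq^{n-r},
\]
the interval $[z-q^i\eps,z]$ contains a term of the sequence $x_0,x_1,\dots$. Hence the upper limit of the gaps is at most $q^i\eps$. As $i$ does not depend on $\eps$, the theorem follows.
\end{proof}

\begin{remark}
{\rm Lemmas \ref{lem:small} and \ref{lem:prescribe} both use the inequality $q^3<q+2$, and we do not know how to remove it. It remains open whether the gaps tend to zero for every non-Pisot $q<G$. We also do not know whether Theorem \ref{thm:universal} holds for all non-Pisot bases in $\cA_1$, or whether absolute continuity can be dropped from Theorem \ref{thm:growth}.}
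\end{remark}

\end{document}
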